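# Isocausal comparison of causal boundaries: a counterexample, a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Flores, Herrera and Sánchez [1] compares the causal completion of a spacetime with that of a stationary model. It asserts that a natural map from the model completion to a quotient of the given completion is injective and continuous, and is a homeomorphism when the quotient is Hausdorff. We show by a three-dimensional example that both topological assertions are false as stated. We then give a short proof of all three assertions, with the same hypotheses on the metrics, the same map and the same quotient set, after a correction to the topology. The correction changes nothing whenever the claimed homeomorphism exists.

## 1. Setting and results

### The metrics

Let $M$ be a connected manifold. On $V=\mathbb R\times M$, time-oriented by $\partial_t$, consider

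$$g_{cl}=-dt^2+2\omega\,dt+h,\qquad g=-dt^2+2\omega_t\,dt+h_t,\qquad g_{op}=-dt^2+2\alpha(t)\,\omega\,dt+\alpha(t)^2h .$$

Here $h,h_t$ are Riemannian metrics on $M$, $\omega,\omega_t$ are one-forms, and $\alpha>0$. Everything is smooth. We call $g_{cl}$ the *model*. Objects without a subscript refer to $g$. Let $d$ be the possibly non-symmetric distance of the Fermat metric $\sqrt{h+\omega^2}+\omega$. The hypotheses of [1] are:

- **(H1)** The causal cones of $g_{cl}$ lie in those of $g$, which lie in those of $g_{op}$. In particular $\alpha\le1$.
- **(H2)** $\int_{\mathbb R}(1/\alpha-1)\,dt<\infty$.
- **(H3)** $d$ extends to a generalized distance on the Cauchy completion $X$ of $M$, and $X$ is locally compact.

As in [1, Theorem 3.4] and [2, §3], (H3) is understood to include that the forward, backward and symmetrized completions coincide. Thus forward and backward Cauchy sequences converge in $X$, the function $d$ is continuous on $X\times X$, and

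$$x_n\to x\iff d(x_n,x)\to0\iff d(x,x_n)\to0 .$$

### The c-completion

We use the definitions of [1, 3]. Let $\hat V$ and $\check V$ be the sets of indecomposable past sets (IPs) and indecomposable future sets (IFs). Write $P\ll F$ if $p\ll q$ for all $p\in P$ and $q\in F$.

An IP $P$ and an IF $F$ are *S-related*, or *partners*, if $P\ll F$ and neither can be replaced by a larger IP or IF with this property. The c-completion $\overline V$ consists of the S-related pairs, together with the pairs $(P,\emptyset)$ and $(\emptyset,F)$ whose nonempty component has no partner. A point $p\in V$ is identified with $(I^-(p),I^+(p))$.

Let LI and LS denote the lower and upper limits of a sequence of sets. Write $P\in\hat L(P_n)$ if $P\subset\mathrm{LI}(P_n)$ and $P$ is a maximal IP in $\mathrm{LS}(P_n)$. Define $\check L$ dually, and put

$$(P,F)\in L\big((P_n,F_n)\big)\iff\big[P=\emptyset\text{ or }P\in\hat L(P_n)\big]\text{ and }\big[F=\emptyset\text{ or }F\in\check L(F_n)\big].$$

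A subset of $\overline V$ is closed if it contains all $L$-limits in $\overline V$ of its sequences. The operators $\hat L$ and $\check L$ topologize $\hat V$ and $\check V$ in the same way.

### Strains

Say that an IP $P$ *lies over* a model IP $A$ if

$$A\subset P\quad\text{and}\quad I^-_{op}(A)=I^-_{op}(P).$$

For example, $I^-(A)$ lies over $A$. The definition for IFs is dual. By convention, $\emptyset$ lies over everything, and only $\emptyset$ lies over $\emptyset$.

The *strain* $ST(a)$ of $a=(A,B)\in\overline V_{cl}$ is the set of $(P,F)\in\overline V$ with $P$ over $A$ and $F$ over $B$. Let $Q$ be the quotient space obtained from $\overline V$ by collapsing each strain to a point. The comparison map of [1] is

$$\mathcal J:\overline V_{cl}\to Q,\qquad a\mapsto ST(a).$$

Similarly, $\hat Q$ is obtained from $\hat V$ by identifying IPs that lie over the same model IP, and $\hat{\mathcal J}:\hat V_{cl}\to\hat Q$ sends $A$ to the class of $I^-(A)$.

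### Previous work

Strains were discovered in [4]. The main result of [1] is the following. Our numbering of [1] follows its arXiv version.

> **Statement** ([1, Theorem 6.11]). Under (H1)–(H3), the map $\mathcal J:\overline V_{cl}\to Q$ is injective and continuous. If $Q$ is Hausdorff, it is a homeomorphism.

The versions for $\hat V$ and $\check V$ are [1, Theorems 5.16 and 5.18]. The subject is surveyed in [8, §5]. I know of no other proof and no earlier correction.

The argument in [1] relies on the structure theory of stationary c-completions and on an Arzelà–Ascoli theorem for non-symmetric distances, both from [2]. It has a gap in the case $F_{cl}\ne\emptyset$ of the continuity proof. Limits $P$ and $F$ are extracted separately from S-related pairs $(P_n,F_n)$, and $(P,F)$ is then treated as a point of $\overline V$. But $P$ and $F$ need not be S-related.

### New results

The gap cannot be filled, so **the Statement cannot be proved as written**.

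**Theorem A.** *There is a three-dimensional spacetime satisfying (H1)–(H3), with a flat static model, for which $Q$ is Hausdorff and $\mathcal J:\overline V_{cl}\to Q$ is bijective but not continuous.*

The correction is to admit the pairs that the argument of [1] tacitly uses. Set

$$V^*=\overline V\cup\{(P,F)\in\hat V\times\check V:\ P,F\text{ lie over }A,B\text{ for some }(A,B)\in\overline V_{cl}\}.$$

Define the topology and the strains of $V^*$ by the same rules as before, and let $Q^*$ be the quotient. Every added pair belongs to a strain. So $Q^*$ is the same set as $Q$, with a possibly coarser topology.

**Theorem B.** *Assume (H1)–(H3).*

1. *$\mathcal J$ is well defined and injective.*
2. *$\mathcal J:\overline V_{cl}\to Q^*$ is continuous. If $Q^*$ is Hausdorff, it is a homeomorphism.*
3. *If $Q$ is Hausdorff, the following are equivalent: $\mathcal J:\overline V_{cl}\to Q$ is continuous; it is a homeomorphism; $Q=Q^*$ as topological spaces.*
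4. *The Statement holds as written if every pair in $V^*\setminus\overline V$ has a component without a partner. In particular, it holds if $X=M$.*
5. *$\hat{\mathcal J}:\hat V_{cl}\to\hat Q$ is a continuous bijection, and is a homeomorphism if $\hat Q$ is Hausdorff. This needs (H2) only on $[0,\infty)$ and (H3) only for the forward completion. The time dual also holds.*

Part 2 is the corrected theorem. By part 3, it recovers every true instance of the homeomorphism assertion in [1]. Parts 1 and 5 are results of [1], with new proofs.

Two ideas shorten the proof.

- A vertical shift of a chain projects every IP to the model (Lemma 2). This replaces the construction of comparison curves in [1, Lemma 5.10].
- In the Hausdorff case, $\mathcal J$ is a closed map with dense image. This gives surjectivity and continuity of the inverse together. It replaces the limit-curve argument of [1, Lemma 6.12] and the case analysis that follows it.

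No theorem of [1] or [2] is assumed below.

## 2. Standard facts

All three metrics are strongly causal, since $t$ is a temporal function. We use two classical facts.

- **(F1)** The IPs are the nonempty past sets directed by $\ll$. Equivalently, they are the sets $\bigcup_iI^-(p_i)$ *generated* by chains $p_1\ll p_2\ll\cdots$ [6]. By Zorn's lemma, an IP contained in a set extends to a maximal IP in that set.
- **(F2)** A chain converging to $p\in V$ generates $I^-(p)$. The sets $I^-(p)$ and $I^+(p)$ are partners and have no other partners [9].

The hypotheses are time-symmetric, so every statement has a dual. The choice $g=g_{cl}$ is allowed, so everything proved for $g$ also applies to the model.

Put $\tau(t)=\int_0^t ds/\alpha(s)$ and $k(t)=\tau(t)-t$. The function $k$ is nondecreasing. By (H2), it extends to a finite continuous function on $[-\infty,\infty]$.

A curve $t\mapsto(t,c(t))$ is timelike for $g_{cl}$ exactly when the Fermat speed of $c$ is less than $1$. For $g_{op}$ the bound is $\tau'(t)$. Hence

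$$\begin{aligned}(t,x)\ll_{cl}(s,y)&\iff d(x,y)<s-t,\\ (t,x)\ll_{op}(s,y)&\iff d(x,y)<\tau(s)-\tau(t).\end{aligned}\tag{1}$$

By (H1), $\ll_{cl}$ implies $\ll$, and $\ll$ implies $\ll_{op}$.

An $L$-limit of a sequence is an $L$-limit of each subsequence, and is therefore a topological limit. The definition of closed sets gives the following criterion, also valid for $\hat L$ and $\check L$.

**(C)** *A map $f$ into a topological space is continuous if, whenever $\xi\in L(\xi_n)$, some subsequence of $f(\xi_n)$ converges to $f(\xi)$.*

**Lemma 1** (Flores–Harris [5]; see also [1, Lemma 5.15]). *If $P'$ and $P_n$ are IPs and $P'\subset\mathrm{LI}(P_n)$, then a subsequence of $(P_n)$ has an $\hat L$-limit $P\supset P'$.*

*Proof.* Extend $P'$ to a maximal IP $P$ in $\mathrm{LS}(P_n)$, generated by a chain $(p_i)$. Choose $n_1<n_2<\cdots$ with $p_i\in P_{n_i}$. Then $P\in\hat L(P_{n_i})$. ∎

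## 3. Projection to the model

We describe IPs by Busemann-type functions, as in [7, 5, 2]. Let $P$ be generated by the chain $p_i=(t_i,x_i)$, and let

$$\Omega_P=\sup_Pt=\lim_i t_i\in(-\infty,\infty].$$

By (1) and the triangle inequality, the functions $\tau(t_i)-d(\cdot,x_i)$ increase with $i$. Since $k(t_i)\to k(\Omega_P)$, the limit

$$b_P=\lim_i\big(t_i-d(\cdot,x_i)\big):M\to(-\infty,\infty]$$

exists, and

$$I^-_{op}(P)=\{(t,x):\tau(t)<b_P(x)+k(\Omega_P)\}.\tag{2}$$

The supremum of $t$ on this set is $\Omega_P$. Thus $I^-_{op}(P)$ and the pair $(\Omega_P,b_P)$ determine each other. For a model IP $A$, formula (1) gives $A=\{t<b_A\}$.

**Lemma 2.**

(a) *Every IP $P$ lies over exactly one model IP, namely $rP=\{t<b_P\}$. Moreover $\Omega_{rP}=\Omega_P$.*

(b) *If $P\subset\mathrm{LI}(P_n)$, then $\Omega_P\le\liminf\Omega_{P_n}$. If in addition $\Omega_{P_n}\to\Omega_P$, then $rP\subset\mathrm{LI}(rP_n)$.*

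*Proof.* (a) Put $s_i=\tau(t_i)-k(\Omega_P)$. Then $s_i\le t_i$ and $t_i-s_i\to0$. So the points $(s_i,x_i)$ lie in $P$, and by (1) they form a model chain. The model IP they generate is contained in $P$ and has the same $\Omega$ and $b$ as $P$. By (2), it has the same $g_{op}$-past. It is unique because that past determines $b$.

(b) The first claim is immediate. For the second, $I^-_{op}(P)\subset\mathrm{LI}(I^-_{op}(P_n))$ and $k(\Omega_{P_n})\to k(\Omega_P)$. So (2) gives $b_P\le\liminf b_{P_n}$. ∎

### Endpoints

Let $Z=\mathbb R\times X$. For $z=(s,y)\in Z$ put

$$A_z=\{(t,x)\in V:d(x,y)<s-t\},\qquad B_z=\{(t,x)\in V:d(y,x)<t-s\}.$$

The set $A_z$ is a model IP. It is generated by $(s-2^{-i},y_i)$ for any $y_i\in M$ converging to $y$ fast enough. It determines $z$, because $M$ is dense in $X$. Dually, $B_z$ is a model IF.

If $\Omega_P<\infty$, then $(x_i)$ is forward Cauchy by (1). So the chain converges in $Z$ to a point $e(P)$, the *endpoint* of $P$, and $rP=A_{e(P)}$. The IPs over $A_z$ are therefore exactly those with endpoint $z$. If $\Omega_P=\infty$, we say that $P$ has no endpoint. Endpoints of IFs are defined dually.

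Define a closed partial order on $Z$ by

$$(t,x)\preceq(s,y)\iff d(x,y)\le\tau(s)-\tau(t).$$

It contains $\ll$. Passing to limits along chains gives three facts:

- If $e(P)$ exists, then $p\preceq e(P)$ for every $p\in P$.
- If $P\subset P'$ and $e(P')$ exists, then $e(P)\preceq e(P')$.
- If $P\ll F$, then both endpoints exist and $e(P)\preceq e(F)$.

**Lemma 3.**

(a) *For each $z\in Z$ there are partners $P,F$ with $e(P)=e(F)=z$.*

(b) *$\overline V_{cl}$ consists of the pairs $(A_z,B_z)$ with $z\in Z$, and the pairs $(A,\emptyset)$ and $(\emptyset,B)$ whose nonempty component has no endpoint.*

*Proof.* (a) We enlarge twice, as in [1, Lemma 6.1]. The triangle inequality gives $I^-(A_z)\ll I^+(B_z)$. Choose a maximal IP $P\supset I^-(A_z)$ with $P\ll I^+(B_z)$. Then choose a maximal IF $F\supset I^+(B_z)$ with $P\ll F$. These are partners, and $z\preceq e(P)\preceq e(F)\preceq z$.

(b) By (a) for the model, $A_z$ and $B_z$ are partners. If $A_z\ll_{cl}B_{z'}$, then (1) and the triangle inequality give $A_z\subset A_{z'}\ll_{cl}B_{z'}$. So $A_z$ and $B_{z'}$ are partners only if $z=z'$. Sets without an endpoint have no partner. ∎

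We identify $z\in Z$ with $(A_z,B_z)$. Every model IP $A$ occurs in exactly one pair of $\overline V_{cl}$, which we denote by $\bar A$.

## 4. Limits

If $A_n$ and $A$ are model IPs and $b_{A_n}\to b_A$ pointwise, then

$$A\subset\mathrm{LI}(A_n)\subset\mathrm{LS}(A_n)\subset\{t\le b_A\}.\tag{3}$$

Every open subset of the last set lies in $A$, so $\hat L_{cl}(A_n)=\{A\}$. Together with the dual statement, this shows that

$$z_n\to z\text{ in }Z\quad\Longrightarrow\quad z\in L_{cl}(z_n).\tag{4}$$

The next lemma contains the only use of local compactness.

**Lemma 4.** *Let $P\in\hat L(P_n)$ be generated by the chain $p_i=(t_i,x_i)$.*

(a) *If $\Omega_{P_n}\to\Omega_P<\infty$, then $e(P_n)\to e(P)$.*

(b) *Suppose $\Omega_{P_n}\not\to\Omega_P$. After passing to a subchain, there are points $q_i\gg p_i$ on one slice $t=s>\Omega_P$ that converge in $Z$ to a point $q$ with $P\not\subset I^-(A_q)$.*

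*Proof.* In both cases $\Omega_P$ is finite, using Lemma 2(b). Write $e(P)=(\Omega,x)$.

(a) For large $n$, write $e(P_n)=(\Omega_{P_n},y_n)$. For each fixed $i$ we eventually have $p_i\preceq e(P_n)$. Therefore

$$\limsup_n d(x,y_n)\le d(x,x_i)+\tau(\Omega)-\tau(t_i).$$

The right side tends to $0$ as $i\to\infty$.

(b) Choose $\varepsilon>0$ such that $K=\{y\in X:d(x,y)\le\varepsilon\}$ is compact. By Lemma 2(b), we can choose $s$ with

$$\Omega<s<\limsup\Omega_{P_n},\qquad\tau(s)-\tau(\Omega)<\varepsilon .$$

Pick $n_1<n_2<\cdots$ with $p_i\in P_{n_i}$ and $\Omega_{P_{n_i}}>s$. Join $p_i$ by a timelike curve to a point of $P_{n_i}$ with $t>s$. This curve crosses the slice $t=s$ at a point $q_i=(s,y_i)\in P_{n_i}$. Since

$$d(x,y_i)\le d(x,x_i)+\tau(s)-\tau(t_i),$$

we have $y_i\in K$ for large $i$. Pass to a subsequence with $q_i\to q$.

Each point of $A_q$ eventually precedes $q_i$. So the IP $I^-(A_q)$ lies in $\mathrm{LS}(P_n)$. It differs from $P$ because $s>\Omega$. By maximality of $P$, it cannot contain $P$. ∎

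The following consequence is known from [2].

**Corollary 5.** *If $A\in\hat L_{cl}(A_n)$, then $\Omega_{A_n}\to\Omega_A$ and $\bar A\in L_{cl}(\bar A_n)$.*

*Proof.* If $\Omega_{A_n}\not\to\Omega_A$, apply Lemma 4(b) to the model and write $q=(s,y)$. Letting $j\to\infty$ in $p_{i+1}\ll_{cl}q_j$ gives $d(x_{i+1},y)\le s-t_{i+1}$. Since $p_i\ll_{cl}p_{i+1}$, we get $p_i\in A_q$ for every $i$. So $A\subset A_q$, a contradiction.

If $\Omega_A=\infty$, then $\bar A=(A,\emptyset)$ and the second claim holds by definition. Otherwise it follows from Lemma 4(a) and (4). ∎

**Lemma 6** (compare [1, Lemma 5.14]). *If $A\in\hat L_{cl}(rP_n)$, then a subsequence of $(P_n)$ has an $\hat L$-limit $P$ with $rP=A$.*

*Proof.* Since $rP_n\subset P_n$, we have $I^-(A)\subset\mathrm{LI}(P_n)$. By Lemma 1, pass to a subsequence with an $\hat L$-limit $P\supset I^-(A)$. Lemma 2 and Corollary 5 give

$$\Omega_A\le\Omega_P\le\lim\Omega_{P_n}=\Omega_A .$$

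Apply Lemma 2(b) to both inclusions in $I^-(A)\subset P\subset\mathrm{LI}(P_n)$, using a constant sequence for the first. We obtain $A\subset rP\subset\mathrm{LI}(rP_n)$. Maximality of $A$ gives $rP=A$. ∎

## 5. Proof of Theorem B

### Injectivity (part 1)

By Lemma 2(a), a nonempty component of a pair in $ST(a)$ determines the corresponding component of $a$. By Lemma 3(b), it therefore determines $a$. So distinct strains are disjoint, in $V^*$ as well as in $\overline V$.

Each strain $ST(a)$ contains a pair $j(a)\in\overline V$ whose components are empty exactly when those of $a$ are. For $a\in Z$, use Lemma 3(a). For $a=(A,\emptyset)$, take $(I^-(A),\emptyset)$, and proceed dually for $a=(\emptyset,B)$. This proves part 1.

### Continuity (parts 2 and 4)

Let $a\in L_{cl}(a_n)$. Apply Lemma 6, or its dual, to the sequence $j(a_n)$, once for each nonempty component of $a$. Along a subsequence we obtain a limit $P$ of the pasts, or a limit $F$ of the futures, or both. These limits lie over the corresponding components of $a$.

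If $a=(A,\emptyset)$, then $P$ has no endpoint, so $(P,\emptyset)\in\overline V$. The case $a=(\emptyset,B)$ is dual. If $a\in Z$, then $(P,F)\in V^*$.

In every case, a subsequence of $j(a_n)$ has an $L$-limit in the strain of $a$ in $V^*$. By (C), $\mathcal J$ is continuous into $Q^*$.

Under the hypothesis of part 4, when $a\in Z$ at least one of $(P,F)$, $(P,\emptyset)$, $(\emptyset,F)$ belongs to $\overline V$. That pair is an $L$-limit in $ST(a)$, so $\mathcal J$ is continuous into $Q$. If $X=M$, then $V^*=\overline V$ by (F2), so the hypothesis holds.

### The Hausdorff case (parts 2 and 4)

Let $\Pi:W\to Y$ be either of the quotient maps $V^*\to Q^*$ and $\overline V\to Q$. We prove:

$$\text{If $Y$ is Hausdorff and $\mathcal J:\overline V_{cl}\to Y$ is continuous, then $\mathcal J$ is a homeomorphism.}\tag{5}$$

*The map $\mathcal J$ is closed.* Let $C\subset\overline V_{cl}$ be closed. Take $\xi_n\in ST(a_n)$ with $a_n\in C$, and let $\xi\in W$ be an $L$-limit of $(\xi_n)$. We must show that $\Pi\xi\in\mathcal J(C)$.

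By duality, assume that the past component of $\xi$ contains a point $(t,x)$. For large $n$ this point lies in the past component $P_n$ of $\xi_n$. Then $a_n=\overline{rP_n}$. By (2), the fixed point $p=(\tau(t)-k(\infty),x)$ lies in $rP_n$. Hence $I^-_{cl}(p)\subset\mathrm{LI}(rP_n)$.

By Lemma 1 and Corollary 5, a subsequence of $(a_n)$ has an $L_{cl}$-limit $a$, and $a\in C$. Along this subsequence, $\Pi\xi_n=\mathcal Ja_n$ converges both to $\Pi\xi$ and to $\mathcal Ja$. Since $Y$ is Hausdorff, $\Pi\xi=\mathcal Ja$.

*The image of $\mathcal J$ is dense.* It contains $\Pi(V)$. It also contains the classes of the added pairs and of all pairs with an empty component. Any remaining pair $(P,F)$ consists of partners. Let the chain $(p_i)$ generate $P$. Then $I^-(p_i)$ increases to $P$, and $I^+(p_i)$ decreases to

$$\{q:\ p\ll q\text{ for all }p\in P\},$$

in which $F$ is a maximal IF. So $(P,F)\in L(p_i)$, as observed in [3].

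Thus $\mathcal J$ is a continuous closed bijection. This proves (5), and completes parts 2 and 4.

### Comparison of the two topologies (part 3)

**Lemma 7.** *Suppose $\mathcal J$ is onto. Define $\rho:V^*\to\overline V_{cl}$ by sending each strain $ST(a)$ to $a$.*

(a) *If $\xi\in L(\xi_n)$ and both components of $\xi$ are nonempty, then $\rho\xi_n\to\rho\xi$.*

(b) *If $\rho$ is continuous on $\overline V$, then $\mathcal J:\overline V_{cl}\to Q^*$ is a homeomorphism.*

*Proof.* (a) For large $n$ both components of $\xi_n$ are nonempty. So $z=\rho\xi$ and $z_n=\rho\xi_n$ lie in $Z$. Lemma 2(b) and its dual give $t(z_n)\to t(z)$. Now apply Lemma 4(a) and (4).

(b) By part 2, it suffices to show that $\rho$ is continuous on $V^*$. By (a) and duality, we need only consider a limit $\xi=(P,\emptyset)\in\overline V$ of pairs $\xi_n\in V^*$. For large $n$, choose $\xi_n'\in\overline V$ with the same nonempty past component as $\xi_n$. Then $\xi\in L(\xi_n')$, so $\rho\xi_n=\rho\xi_n'\to\rho\xi$. ∎

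Now let $Q$ be Hausdorff. If $\mathcal J$ is continuous into $Q$, it is a homeomorphism by (5). If it is a homeomorphism, then $Q=Q^*$ by Lemma 7(b). If $Q=Q^*$, it is continuous by part 2. This proves part 3.

### The partial completions (part 5)

The map $\hat{\mathcal J}$ is bijective by Lemma 2(a). It is continuous by (C) and Lemma 6, applied with $P_n=I^-(A_n)$. If $\hat Q$ is Hausdorff, the closed-map argument in (5) applies with IPs in place of pairs.

These steps use only the past-set versions of Lemmas 1, 2, 4 and 6, and the first claim of Corollary 5. Their proofs need only (H1), $k(+\infty)<\infty$, and (H3) for the forward completion. Theorem B is proved. ∎

## 6. Proof of Theorem A

The example in [4] widens the light cones in one wedge ending at a boundary point. We use an incoming wedge and an outgoing wedge, arranged so that no timelike curve passes from the first to the second.

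### Construction

Let $X=\mathbb R^2/\{\pm1\}$ be the flat cone of angle $\pi$, with points written $x=[\mu,\nu]$. Let $M=X\setminus\{0\}$, with its flat metric $h$, and let $\omega=0$. The completion of $M$ is $X$, so (H3) holds. The distance satisfies

$$d(x,y)^2=|x|^2+|y|^2-2|\langle x,y\rangle|\le|x|^2+|y|^2.\tag{6}$$

Define a 1-Lipschitz function on $X$ and two open subsets of $V$ by

$$u=\frac{|\mu|-|\nu|}{\sqrt2},\qquad U_-=\{-u<t<0\},\qquad U_+=\{0<t<-u\}.$$

The involution $\sigma(t,[\mu,\nu])=(-t,[\nu,\mu])$ exchanges $U_-$ and $U_+$. The curve

$$\ell(s)=(s,[0,2s]),\qquad0<s\le1,$$

lies in $U_+$, and its image is closed in $V$. Choose a smooth function $\varphi:V\to[0,2]$ that equals $2$ on $\ell$ and has support in $U_+\cap\{t<2\}$. Put

$$v=1+\varphi+\varphi\circ\sigma,\qquad g=-dt^2+v^{-2}h,\qquad\alpha(t)=\big(1+2e^{4-t^2}\big)^{-1}.$$

A curve $(t,c(t))$ is $g$-timelike exactly when $|\dot c|<v$. We have $1\le v\le\min(3,1/\alpha)$, so (H1) holds, and (H2) is clear. The curve $\ell$ is timelike, and $\sigma$ is a time-reversing isometry of $g$.

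Let $o=(0,0)\in Z$. Then $A_o=\{t<-|x|\}$ and $B_o=\{t>|x|\}$.

### Step 1: a barrier

We have $v=1$ near every point of $V$ outside $U_-\cup U_+$, and in particular near every zero of $t+u$. So along a future-directed timelike curve, $t+u$ is strictly increasing near each of its zeros. It follows that

$$\text{once $t+u$ is positive along such a curve, it stays positive.}\tag{7}$$

Note that $t+u>0$ on $U_-$ and $t+u<0$ on $U_+$.

Suppose that $t\le0$ and $t+u\le0$ at a point $p$. By (7), a future-directed timelike curve ending at $p$ avoids both wedges. Hence $I^-(p)=I^-_{cl}(p)$. This applies to every $p\in A_o$, so $A_o$ is an IP for $g$. By symmetry, $B_o$ is an IF for $g$.

We also have:

$$\text{$A_o$ is the only IP with endpoint $o$ that misses $U_-$.}\tag{8}$$

Indeed, such an IP lies in $\{t<0\}\setminus U_-$, where $g=g_{cl}$. So it is a model IP with endpoint $o$.

### Step 2: none of $(A_o,B_o)$, $(A_o,\emptyset)$, $(\emptyset,B_o)$ belongs to $\overline V$

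The IF $I^+(\ell)$ has endpoint $o$, so it contains $B_o$. The inclusion is strict, because $\ell$ lies in $I^+(\ell)\setminus B_o$. Each point of $A_o$ precedes $\ell(s)$ for all small $s$, by (1). Thus $A_o\ll I^+(\ell)$, and $A_o$ and $B_o$ are not partners.

Extend $I^+(\ell)$ to a maximal IF $F$ with $A_o\ll F$. Suppose that $P$ is an IP with $A_o\subset P\ll F$. Then $o\preceq e(P)\preceq o$. Every point of $P$ precedes $\ell(1)\in U_+$, so $P$ misses $U_-$ by (7). By (8), $P=A_o$.

Therefore $F$ is a partner of $A_o$. By symmetry, $B_o$ also has a partner. This excludes the other two pairs.

### Step 3: $\mathcal J$ is not continuous into $Q$

Let $w_n=(0,[1/n,1/n])$. By Step 1 and symmetry, $I^\pm(w_n)=I^\pm_{cl}(w_n)$.

Since $w_n\to o$ in $Z$, the inclusions (3) show that $A_o$ is the only $\hat L$-limit of any subsequence of $I^-(w_n)$. Likewise, $B_o$ is the only $\check L$-limit of any subsequence of $I^+(w_n)$. By Step 2, no subsequence of $(w_n)$ has an $L$-limit in $\overline V$.

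Let $C=\{w_n:n\ge1\}$. Every sequence in $C$ has either a constant subsequence or a subsequence that is also a subsequence of $(w_n)$. By (F2), the only $L$-limit of a constant sequence in $V$ is its value. Hence $C$ is closed in $\overline V$.

Again by (F2), the strain of each $w_n$ is $\{w_n\}$. So $\mathcal J(C)$ is closed in $Q$. Its preimage under $\mathcal J$ is $C$, which is not closed in $\overline V_{cl}$, because $o\in L_{cl}(w_n)$ by (4). Thus $\mathcal J$ is not continuous.

This refutes the continuity assertion of the Statement. The remaining steps show that $Q$ is nevertheless Hausdorff.

### Step 4: $\mathcal J$ is onto

It suffices to show that partners $P,F$ have the same endpoint. If either endpoint is in $V$, this follows from (F2). Otherwise $e(P)=(s,0)$ and $e(F)=(s',0)$ with $s\le s'$.

Suppose $s<s'$, and put $z=((s+s')/2,0)$. Chains generating $P$ and $F$ eventually lie in $A_z$ and $B_z$, respectively. Hence $P\subsetneq I^-(A_z)\ll F$, contradicting the maximality of $P$.

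### Step 5: the map $\rho$ of Lemma 7 is continuous on $\overline V$

We check (C). By Lemma 7(a) and symmetry, it suffices to consider $\xi=(P,\emptyset)\in L(\xi_n)$. Let $P_n$ be the past component of $\xi_n$. It is nonempty for large $n$, and $\rho\xi_n=\overline{rP_n}$.

*Case 1: $\Omega_P=\infty$.* Since $g=g_{cl}$ for $t>2$, a tail of a chain generating $P$ is a model chain. So $P=I^-(rP)$. Lemma 2(b) gives $rP\subset\mathrm{LI}(rP_n)$. By Lemma 1, pass to a subsequence for which $(rP_n)$ has an $\hat L_{cl}$-limit $A\supset rP$. Then

$$P\subset I^-(A)\subset\mathrm{LI}(P_n).$$

Maximality gives $P=I^-(A)$, so $A=rP$. By Corollary 5, $\rho\xi_n\to\rho\xi$ along this subsequence.

*Case 2: $\Omega_P<\infty$.* Since $P$ has no partner, (F2) shows that $e(P)=(\Omega_P,0)$.

If $\Omega_P\ne0$, then $g=g_{cl}$ near $e(P)$, because $U_\pm\subset\{|t|<|x|\}$. As speeds are less than $3$, every chain converging to $e(P)$ is eventually a model chain. So there is only one IP with this endpoint, and it has a partner by Lemma 3(a). This is impossible, so $e(P)=o$.

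By Step 2, $P\ne A_o$. So $P$ meets $U_-$ by (8). Let $p_i=(t_i,x_i)$ generate $P$. Then $t_i\uparrow0$ and $|x_i|\le3|t_i|$. By (7), $t+u>0$ at $p_i$ for large $i$.

Suppose $\Omega_{P_n}\not\to0$, and take $q_i=(s,y_i)\to q=(s,y)$ from Lemma 4(b). For large $i$, a timelike curve from $p_i$ to $q_i$ misses $U_+$, by (7). Its speed is therefore less than $1$ for $t\ge0$. Hence

$$|y_i|\le|x_i|+3|t_i|+s,$$

and so $|y|\le s$. By (6), for large $i$,

$$d(x_i,y)^2\le9t_i^2+s^2<(s+|t_i|)^2 .$$

Thus $p_i\in A_q$ for large $i$. So $P\subset I^-(A_q)$, contrary to Lemma 4(b).

Therefore $\Omega_{P_n}\to0$. By Lemma 4(a) and (4), $\rho\xi_n\to o=\rho\xi$.

### Step 6: $Q$ is Hausdorff

By Steps 4 and 5, $\mathcal J^{-1}:Q\to\overline V_{cl}$ is a continuous injection. So it suffices to show that $\overline V_{cl}$ is Hausdorff.

Let $\mathcal B$ consist of the constants $\pm\infty$ and the functions

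$$s-d(\cdot,y)\quad\big((s,y)\in Z\big),\qquad c+|\langle\cdot,\theta\rangle|\quad(c\in\mathbb R,\ |\theta|=1).$$

If $|y_n|\to\infty$ and $y_n/|y_n|\to\theta$, then (6) gives $|y_n|-d(\cdot,y_n)\to|\langle\cdot,\theta\rangle|$. It follows that $\mathcal B$ is sequentially compact for pointwise convergence. In particular, it contains $b_A$ for every model IP $A$.

Conversely, every member of $\mathcal B$ except $-\infty$ is some $b_A$. The first family comes from the sets $A_z$, the second from the chains $(c+i-1/i,\,i\theta)$, and $+\infty$ from $A=V$.

Set $b_\emptyset=-\infty$. We claim that $(A,B)\mapsto b_A$ is continuous from $\overline V_{cl}$ to $[-\infty,\infty]^M$. Let $(A,B)\in L_{cl}((A_n,B_n))$.

- If $A\ne\emptyset$, a subsequence of $b_{A_n}$ converges pointwise to a member of $\mathcal B$ that is at least $b_A$. This member is some $b_{A'}$, and (3) forces $A'=A$.
- If $A=\emptyset$, then $B$ has no endpoint. So $b_{A_n}\le\inf_{B_n}t\to-\infty$.

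The claim follows from (C). This map and its time dual together separate the points of $\overline V_{cl}$. So $\overline V_{cl}$ is Hausdorff, and Theorem A is proved. ∎

**Remarks.** In this example $\mathcal J:\overline V_{cl}\to Q^*$ is a homeomorphism, by Step 5 and Lemma 7(b). The added pair $(A_o,B_o)$ supplies the missing limit of $(w_n)$.

I do not decide whether Hausdorffness of $Q$ alone always forces $\mathcal J$ to be onto with continuous inverse. The arguments for those two properties in [1] use the continuity of $\mathcal J$.
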